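\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\Km}{K_{\max}}

\title{\bf A Short Proof of Posterior Contraction for the Bayesian Sparse Gaussian Mixture Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yao, Xie and Xu obtained the posterior contraction rate $s\log p+n\log \Km$ for the mean matrix of a sparse high-dimensional Gaussian mixture under a spike-and-slab LASSO prior. We give a short proof that uses no tests, sieves or covering numbers, and no bound on the size of the posterior support. The denominator of Bayes' formula is bounded by Jensen's inequality, and a fractional moment of the numerator is reduced to a one-dimensional integral. The original statement concerns ``some hyperparameters'' in a given range. Read as an existence statement, it follows with no further hypothesis. Read as a statement about the whole range, it is false without three conditions on which the original proof relies. We prove it under those conditions and show by counterexample that none can be dropped.
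\end{abstract}

\section{Introduction}\label{sec:intro}

When $n$ observations are clustered on $p\gg n$ features, it is common to assume that only $s$ features carry signal. \citet{yxx}, henceforth YXX, proposed a Bayesian model for this problem with an unknown number of clusters, bounded by $\Km$. Their main theorem (Theorem 3.1; all numbering refers to the arXiv version) says that the posterior of the mean matrix contracts at the rate $s\log p+n\log\Km$ in squared Frobenius norm, although the likelihood uses a possibly incorrect identity covariance.

The only proof we know is theirs, which follows the testing method of \citet{ggv}. It needs a small-ball estimate, a tail bound for a thresholded support, tests for the misspecified likelihood, an entropy bound for a sieve, and a bound on the prior mass outside the sieve. More direct arguments exist for priors with exact zeros. \citet{csv} treated sparse regression, and \citet{gvz} treated structured linear models under a specially designed prior. The spike-and-slab LASSO prior \citep{rg} has no exact zeros, so even its smallest models have dimension at least $p$. In the sequence model, where there are no labels to estimate, it was studied by \citet{rockova} and \citet{cm}.

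We borrow two ideas. The first is to replace tests by a sum of fractional powers of prior masses, which is due to \citet{walker}, \citet{wlp} and \citet[Corollary 3.3]{zhang}. The second is to bound the denominator by shifting a Laplace density and applying Jensen's inequality, as in \citet{csv}. The first idea is usually applied to a covering of the parameter space by small sets. We sum only over the discrete parameters of the prior, namely the labels and the set of slab rows. Given these, the integral over the cluster centers factorizes. One scalar inequality, uniform in the true mean, then handles spike and slab entries, signal and noise rows, and correct and incorrect labels alike. This is the step that removes the sieve, the thresholded support and the entropy calculation.

Section \ref{sec:model} recalls the model. Section \ref{sec:theory} states the theorem and compares it with the original, and Section \ref{sec:disc} concludes. Appendix \ref{app:proof} contains the entire proof. Appendix \ref{app:counter} verifies the counterexamples and is not needed for the theorem.

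\medskip
\noindent\textbf{Notations:} We write $[n]=\{1,\dots,n\}$. For matrices, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_F$ are the Frobenius inner product and norm, $\|\cdot\|_1$ is the sum of the absolute entries, and $\supp(\cdot)$ indexes the non-zero rows. Limits are taken as $n\to\infty$, and inequalities are asserted for large $n$. The letter $C$ denotes a constant independent of $n$ whose value may change, and $x\lesssim y$ means $x\le Cy$. The Laplace density with rate $\ell$ is $\psi(x\mid\ell)=(\ell/2)e^{-\ell|x|}$. Throughout, $W$ has density $\psi(\cdot\mid1)$, so $\E W^2=2$ and $\E e^{uW}=(1-u^2)^{-1}$ for $|u|<1$.

\section{Model}\label{sec:model}

\subsection{Gaussian mixture model and clustering}

Labels $z\in[K]^n$ are encoded by the $n\times K$ matrix $L$ with entries $L_{ik}=1\{z_i=k\}$, and $n_k$ is the size of cluster $k$. The cluster centers are the columns of $\mu\in\R^{p\times K}$, and the mean matrix is $X=\mu L^T$. We observe
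\[
Y=X^*+E,\qquad X^*=\mu^*(L^*)^T,\qquad |\supp(\mu^*)|\le s\le p,
\]
where $L^*$ has $K^*$ non-empty clusters. The columns of $E$ are independent $N_p(0,\Sigma^*)$ vectors, and the eigenvalues of $\Sigma^*$ are at most a constant $M_\Sigma$. Expectation under this law is denoted by $\E_*$.

\begin{assumption}\label{a:rank}
(Low rank) $K^*\log n\lesssim\log p$ and $K^*\le\min(s,\Km)$.
\end{assumption}

\subsection{Bayesian sparse Gaussian mixture model}

Fix $\kappa,\lambda>0$ and put $\beta=p^{1+\kappa}\log p$. The prior $\Pi$ of YXX is generated as follows.
\begin{enumerate}
\item Draw $K\in[\Km]$ with $\pi(K)\propto\lambda^K/K!$. Draw weights $w\sim\mathrm{Dirichlet}_K(\alpha)$, and draw $z_1,\dots,z_n$ independently from $w$.
\item Independently, draw $\theta\sim\mathrm{Beta}(1,\beta)$, and include each $j\in[p]$ in a set $S$ independently with probability $\theta$.
\item Draw the entries $\mu_{jk}$ independently, from the slab $\psi(\cdot\mid\lambda_1)$ if $j\in S$ and from the spike $\psi(\cdot\mid\lambda_0)$ if $j\notin S$.
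\end{enumerate}
The posterior $\Pi(\cdot\mid Y)$ is formed with the working likelihood $\exp(-\|Y-X\|_F^2/2)$.

\begin{assumption}\label{a:hyper}
(Hyperparameters) For some constant $\gamma>0$,
\[
\alpha\ge1,\qquad \lambda_0\ge2\log\Big(\frac ps\Big)\sqrt{\frac{np}{s\log p}},\qquad \lambda_1\gtrsim n^{-\gamma},\qquad \lambda_1^2\|\mu^*\|_F^2\lesssim s\log p .
\]
\end{assumption}

\section{Theoretical Properties}\label{sec:theory}

\subsection{Posterior contraction rate}\label{ssec:rate}

Write $r=s\log p+n\log\Km$.

\begin{theorem}\label{thm:main}
Let Assumptions \ref{a:rank} and \ref{a:hyper} hold, and let $\kappa>0$ satisfy $1+\kappa>M_\Sigma$. Suppose that either
\[
\text{\rm(i)}\ \ \Km\log n\lesssim\log p,\qquad\text{or}\qquad
\text{\rm(ii)}\ \ \lambda_1\to0\ \text{ and }\ \lambda_0^2\ge\frac{np}{s\log p}.
\]
Then, for every sufficiently large constant $M$ and all large $n$,
\[
\E_*\Pi\left\{\|\mu L^T-\mu^*(L^*)^T\|_F^2\ge Mr\;\middle|\;Y\right\}\le e^{-r}.
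\]
In particular, this posterior probability tends to zero in probability.
\end{theorem}

Case (i) is the theorem of YXX with the conditions of its proof made explicit (see Section \ref{ssec:conditions}). Case (ii) comes from the same argument and places no upper limit on $\Km$. YXX also assume that the centers are separated, that $p/n\to\infty$, that the eigenvalues of $\Sigma^*$ are bounded below, and that $\|X^*\|_F^2\lesssim sn$. Theorem \ref{thm:main} needs none of these. The last one permits a choice of hyperparameters that does not depend on $s$ or $\mu^*$.

\begin{corollary}\label{cor:exist}
Let Assumption \ref{a:rank} hold and let $\|X^*\|_F^2\lesssim sn$. For any constant $M_\Sigma>0$ and any $\Km\ge K^*$, the conclusion of Theorem \ref{thm:main} holds with
\[
\kappa=M_\Sigma,\qquad\alpha=1,\qquad\lambda_0=2\sqrt{np\log p},\qquad\lambda_1=n^{-1/2}.
\]
\end{corollary}

\subsection{The conditions of the original statement}\label{ssec:conditions}

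YXX state their theorem for ``some hyperparameters'' satisfying $\kappa>0$ and Assumption \ref{a:hyper}, except that the last inequality is printed as
\begin{equation}\label{eq:printed}
\lambda_1\lesssim\sqrt{s\log p/\|\mu^*\|_F}.
\end{equation}
The values in Corollary \ref{cor:exist} lie in this printed range. The corollary therefore proves the theorem, read as an existence statement, with no added hypothesis. For the statement about all hyperparameters in the range, Theorem \ref{thm:main}(i) differs from the printed text in three places. Each corresponds to a step of the original proof.
\begin{enumerate}
\item[(a)] \emph{We require $1+\kappa>M_\Sigma$.} The last step in YXX bounds the expected integral of the likelihood ratio outside the sieve by the prior mass there. With $H=X-X^*$, that ratio has mean $\exp\{\langle H,(\Sigma^*-I_p)H\rangle/2\}$, which is at most one for all $H$ only if $\Sigma^*\preceq I_p$. For such $\Sigma^*$, Theorem \ref{thm:main} allows every $\kappa>0$.
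\item[(b)] \emph{We square $\|\mu^*\|_F$ in \eqref{eq:printed}.} The proof of their Lemma B.1 uses the squared form, so \eqref{eq:printed} appears to be a misprint.
\item[(c)] \emph{We apply the low-rank condition to $\Km$.} YXX write it as $K\log n\lesssim\log p$, and the proof of their Lemma B.4 uses it for every $K\le\Km$.
\end{enumerate}
No proof can dispense with any of the three. Each example below violates the corresponding condition and satisfies the other two, as well as \eqref{eq:printed} and all remaining hypotheses of YXX.

\begin{proposition}\label{prop:counter}
Fix $\kappa>0$ and $\alpha\ge1$. Let $n$ be even, $s=n^4$, $\lambda_0=\sqrt{np}$ and $\Sigma^*=\sigma^2I_p$. Take two true clusters of size $n/2$. The first center equals $h$ on $[s]$ and zero elsewhere, and the second center is zero. In each of the cases
\[
\begin{array}{c|ccccc}
 &\sigma^2&p&\Km&h&\lambda_1\\\hline
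\mathrm{(a)}&\text{any constant}>1+\kappa&2^n&2&1&1\\
\mathrm{(b)}&1&n^5&2&1&8n\\
\mathrm{(c)}&1&n^5&n&n^{-1/4}&n^{1/4}
\end{array}
\]
we have $\Pi\{\|X-X^*\|_F^2\ge Mr\mid Y\}\to1$ in probability, for every constant $M>0$.
\end{proposition}

\begin{remark}
In (a) the posterior admits many noise rows into the slab. This is a Bayesian form of the minimal penalty phenomenon of \citet{bm}. In (b) the slab shrinks the signal too strongly. In (c) the posterior gains by breaking the cluster centered at zero into many small clusters.
\end{remark}

\section{Discussion}\label{sec:disc}

The proof shows what each part of the prior does. The spike contributes its total variance, of order $np/\lambda_0^2$, to the rate. The labels contribute the logarithm of their number. The exponent $1+\kappa$ must exceed the noise variance for a geometric series over the size of $S$ to converge. Proposition \ref{prop:counter}(a) shows that this threshold is exact. We do not treat the boundary case $M_\Sigma=1+\kappa$.

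\appendix

\section{Proofs for Section \ref{ssec:rate}}\label{app:proof}

\subsection{Proof architecture}

Put $\sigma^2=\max(1,M_\Sigma)$. Since $\sigma^2<1+\kappa$, we can fix $t,a\in(0,1)$ with
\begin{equation}\label{eq:ta}
t(1+\kappa)>1,\qquad t\sigma^2<a.
\end{equation}
With $H=X-X^*$, define
\[
Z_u=\int\exp\Big\{\langle E,H\rangle-\frac u2\|H\|_F^2\Big\}\,d\Pi,\qquad u\in\{a,1\}.
\]
The integrand of $Z_1$ is the working likelihood ratio, so Bayes' formula gives
\begin{equation}\label{eq:bayes}
\Pi\{\|H\|_F^2\ge Mr\mid Y\}\le e^{-(1-a)Mr/2}\,Z_a/Z_1 .
\end{equation}
The first lemma bounds $Z_1$. The second is the scalar inequality, and the third uses it to bound $Z_a$.

\begin{lemma}\label{lem:den}
Under the conditions of Theorem \ref{thm:main}, $Z_1\ge e^{-Cr}$ for every value of $E$.
\end{lemma}

\begin{lemma}\label{lem:scalar}
For $b\ge0$ and $x\in\R$, let
\[
F_{b,x}(g)=\E_W\exp\Big\{g(bW-x)-\frac a2(bW-x)^2\Big\}.
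\]
There is a constant $C_0\ge1$, depending only on $(t,a,\sigma)$, such that for $g\sim N(0,\sigma^2)$,
\[
\E\,F_{b,x}(g)^t\le\min\{C_0,\ C_0b^{-t},\ 1+C_0b^2\}.
\]
\end{lemma}

\begin{lemma}\label{lem:num}
Under the conditions of Theorem \ref{thm:main}, $\E_*Z_a^t\le e^{Cr}$.
\end{lemma}

\subsection{Proofs of the auxiliary lemmas}

We use two facts about the prior. A set $S$ of size $m$ has prior mass
$\pi(S)=\E\,\theta^m(1-\theta)^{p-m}=\beta\,m!/\prod_{i=0}^m(\beta+p-i)$. Since $p\le\beta$,
\begin{equation}\label{eq:piS}
\tfrac12\,m!\,(2\beta)^{-m}\le\pi(S)\le m!\,\beta^{-m}.
\end{equation}
Also, since $2\log2>1$, the conditions on $\lambda_0$ give
\begin{equation}\label{eq:spike}
np/\lambda_0^2\le s\log p\qquad\text{if $s\le p/2$ or if (ii) holds.}
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:den}]
Let $S\supseteq\supp(\mu^*)$ and $\rho=\lambda_1+\sqrt n$. Let $Q$ be the law of $\mu^*+V$, where $V$ has independent Laplace entries, with rate $\rho$ in the rows of $S$ and rate $\lambda_0$ elsewhere. We have
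\[
\psi(x+v\mid\lambda_1)\ge(\lambda_1/\rho)\,e^{-\lambda_1|x|}\,\psi(v\mid\rho),
\]
so the prior of $\mu$ given $(K^*,L^*,S)$ is at least $(\lambda_1/\rho)^{K^*|S|}e^{-\lambda_1\|\mu^*\|_1}Q$. Under $Q$, the matrix $H=V(L^*)^T$ has mean zero, and $\E_Q\|H\|_F^2/2\le|S|+n(p-|S|)/\lambda_0^2$. Jensen's inequality under $Q$ yields
\begin{equation}\label{eq:den}
-\log Z_1\le-\log\{\pi(K^*,L^*)\pi(S)\}+K^*|S|\log\frac{\rho}{\lambda_1}+\lambda_1\|\mu^*\|_1+|S|+\frac{n(p-|S|)}{\lambda_0^2}.
\end{equation}
Take $|S|=\min(2s,p)$. The last term is zero if $s>p/2$, and otherwise \eqref{eq:spike} bounds it. By \eqref{eq:piS}, $-\log\pi(S)\lesssim s\log p$. The two assumptions give
\[
K^*|S|\log(\rho/\lambda_1)\lesssim sK^*\log n\lesssim s\log p,\qquad
\lambda_1\|\mu^*\|_1\le\sqrt{sK^*}\,\lambda_1\|\mu^*\|_F\lesssim s\log p.
\]

It remains to bound the prior mass of the labels. They are exchangeable, so we may reveal them in rounds $i=0,1,\dots$, taking in each round one new member of every cluster not yet exhausted. By the P\'olya urn rule, each label in round $i$ has conditional probability at least $(\alpha+i)/\{K\alpha+K(i+1)\}\ge1/(2K)$. This is at least $K^{-2}$ when $K\ge2$, and the labels are deterministic when $K=1$. Hence
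\begin{equation}\label{eq:piL}
\pi(K,L)\ge e^{-\lambda}(\lambda/K)^KK^{-2n}.
\end{equation}
Since $K^*\le\min(s,\Km)$, we get $-\log\pi(K^*,L^*)\lesssim r$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:scalar}]
Put $y=x+g/a$. Completing the square gives
\[
F_{b,x}(g)=e^{g^2/(2a)}G(y),\qquad G(y)=\E_We^{-a(y-bW)^2/2}.
\]
By \eqref{eq:ta}, $\E e^{tg^2/(2a)}$ is finite. The first two bounds follow, because $G\le1$ and $G\le\sqrt{2\pi/a}/(2b)$, the density of $bW$ being at most $1/(2b)$.

For the third, let $v$ be the point of $\{v:2b|v|\le1\}$ nearest to $y$. Then $vy\ge v^2$, so $(y-bW)^2\ge2v(y-bW)-v^2\ge v^2-2vbW$. Therefore
\[
G(y)\le\frac{e^{-av^2/2}}{1-a^2b^2v^2}\le e^{-av^2/2}(1+2b^2v^2).
\]
Either $v=y$ or $4b^2v^2=1$. In both cases,
\[
G(y)^t\le e^{-tay^2/2}+6b^2v^2e^{-tav^2/2}\le e^{-tay^2/2}+\frac{6b^2}{ta}.
\]
Multiply by $e^{tg^2/(2a)}$ and take expectations. The second term gives a constant times $b^2$. The first gives $\E e^{-tgx-tax^2/2}=e^{t(t\sigma^2-a)x^2/2}\le1$.
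\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:num}]
By H\"older's inequality $\log Z_a$ is a convex function of $E$, and hence so is $Z_a^t$. By Jensen's inequality, adding independent $N_p(0,\sigma^2I_p-\Sigma^*)$ vectors to the columns of $E$ cannot decrease $\E_*Z_a^t$. We may thus assume that $E$ has independent $N(0,\sigma^2)$ entries.

Let $Z_a(K,L,S)$ be the integral defining $Z_a$, taken under the prior given $(K,L,S)$. Choose an orthogonal $n\times n$ matrix $O$ whose columns include the normalized indicators of the non-empty clusters of $L$. Row $j$ of $XO$ consists of the numbers $\sqrt{n_k}\,\mu_{jk}$ and zeros. So the entries of $XO$ are independent and distributed as $b_{ji}W$, where the non-zero scales in row $j$ are $\sqrt{n_k}/\lambda_1$ if $j\in S$ and $\sqrt{n_k}/\lambda_0$ otherwise. Writing $(x_{ji})=X^*O$ and $(g_{ji})=EO$, we obtain
\begin{equation}\label{eq:factor}
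Z_a(K,L,S)=\prod_{j=1}^p\prod_{i=1}^nF_{b_{ji},x_{ji}}(g_{ji}).
\end{equation}
The $g_{ji}$ are independent $N(0,\sigma^2)$ variables, so the $t$th moment factorizes as well. We apply Lemma \ref{lem:scalar} to each factor. Those with $b_{ji}=0$ contribute at most one.

A row in $S$ contributes at most $A$, where $A=C_0^{\Km}$ in case (i). In case (ii) we can take $A=1$, because $C_0\lambda_1^t\le1$ for large $n$. In both cases $A=p^{o(1)}$.

The rows outside $S$ together contribute at most $\exp(C_0np/\lambda_0^2)$, since $\sum_kn_k=n$. By \eqref{eq:spike} this is at most $e^{Cr}$, except possibly in case (i) with $s>p/2$. There the first bound of the lemma gives $A^p\le p^{2s}$ instead. Thus $\E_*Z_a(K,L,S)^t\le e^{Cr}A^{|S|}$.

There are at most $\Km^{n+1}\le e^{2r}$ pairs $(K,L)$. Subadditivity of $u\mapsto u^t$ and \eqref{eq:piS} now give
\[
\E_*Z_a^t\le\sum_{K,L,S}\pi(S)^t\,\E_*Z_a(K,L,S)^t
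\le e^{Cr}\sum_{m=0}^p\binom pm\Big(\frac{m!}{\beta^m}\Big)^tA^m
\le e^{Cr}\sum_{m\ge0}\Big(\frac{pA}{\beta^t}\Big)^m.
\]
By \eqref{eq:ta}, $pA/\beta^t\to0$, so the last sum is at most $2$.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:exist}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A probability is at most its $t$th power. By \eqref{eq:bayes} and Lemmas \ref{lem:den} and \ref{lem:num},
\[
\E_*\Pi\{\|H\|_F^2\ge Mr\mid Y\}\le e^{-t(1-a)Mr/2}\,\E_*\{(Z_a/Z_1)^t\}\le e^{-t(1-a)Mr/2+Cr}.
\]
The constant $C$ does not depend on $M$, so this is at most $e^{-r}$ for large $M$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:exist}]
We have $\|\mu^*\|_F^2\le\|X^*\|_F^2\lesssim sn$. Hence $\lambda_1^2\|\mu^*\|_F^2\lesssim s$ and $\lambda_1^2\|\mu^*\|_F\lesssim s$. The chosen $\lambda_0$ meets both of its lower bounds. So Assumption \ref{a:hyper}, condition (ii) and the printed condition \eqref{eq:printed} all hold.
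\end{proof}

\section{Proofs for Section \ref{ssec:conditions}}\label{app:counter}

\begin{proof}[Proof of Proposition \ref{prop:counter}]
Let $B=\{\|H\|_F^2<Mr\}$. The numerator of $\Pi(B\mid Y)$ has mean at most $e^{(\sigma^2-1)Mr/2}\Pi(B)$. By Markov's inequality, it suffices to show that
\begin{equation}\label{eq:goal}
Z_1\big/\{e^{(\sigma^2-1)Mr/2}\,\Pi(B)\}\to\infty\quad\text{in probability.}
\end{equation}
Inequality \eqref{eq:den} holds for every center and every noise matrix. We may therefore apply it at any $\mu^\circ$ supported in a set $S$, even if both depend on $Y$. With $H^\circ=(\mu^\circ-\mu^*)(L^*)^T$, and using \eqref{eq:piS}, \eqref{eq:piL} and $\lambda_1\ge1$, this gives
\begin{equation}\label{eq:recenter}
\log Z_1\ge\langle E,H^\circ\rangle-\tfrac12\|H^\circ\|_F^2-\lambda_1\|\mu^\circ\|_1-|S|(\log\beta+C\log n)-Cn.
\end{equation}

\medskip\noindent\textbf{Case (a).}
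Fix $d\in(1+\kappa,\sigma^2)$. Put $g_j=n^{-1/2}\sum_iE_{ji}$ and $J=\{j>s:g_j^2\ge2d\log p\}$. Obtain $\mu^\circ$ from $\mu^*$ by setting both entries of each row $j\in J$ to $g_j/\sqrt n$. Since $\log n=o(\log p)$, \eqref{eq:recenter} gives
\[
\log Z_1\ge\sum_{j\in J}\Big(\frac{g_j^2}2-\frac{2|g_j|}{\sqrt n}-\log\beta-C\log n\Big)-Cr\ge|J|-Cr .
\]
The variable $|J|$ is binomial with mean $p^{1-d/\sigma^2+o(1)}$, whereas $r=p^{o(1)}$. This proves \eqref{eq:goal}.

\medskip\noindent\textbf{Case (b).}
Taking $\mu^\circ=0$ in \eqref{eq:recenter} gives $\log Z_1\ge-\langle E,X^*\rangle-ns/4-Cn$, which exceeds $-ns$ with probability tending to one. On $B$, some observation $i$ of the first true cluster has $\|H_{\cdot i}\|_2^2\le2Mr/n=o(s)$. By the Cauchy--Schwarz inequality, $\sum_{j\le s}\mu_{jk}\ge s/2$ for $k=z_i$. Given $(K,S)$, the entries of $\mu$ are independent with $\E e^{4n\mu_{jk}}\le4/3$. Hence $\Pi(B)\le2(4/3)^se^{-2ns}$, and \eqref{eq:goal} follows.

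\medskip\noindent\textbf{Case (c).}
We first bound $Z_1$ below. Take $S=[s]$, and let $L$ keep the first true cluster intact and split the second into singletons. By \eqref{eq:piS} and \eqref{eq:piL}, this model has prior mass at least $e^{-Cs}s!\beta^{-s}$. We use \eqref{eq:factor} with $1$ in place of $a$. By Jensen's inequality, the rows outside $S$ contribute at least $e^{-np/\lambda_0^2}=e^{-1}$.

In each row of $S$, the intact cluster has $b=x=n^{1/4}/\sqrt2\ge1$. The density of $bW-x$ is then at least $(eb)^{-1}\psi(\cdot\mid1)$, so this factor is at least $e^{-2}n^{-1/4}$ by Jensen's inequality. Each singleton has $b=h$ and $x=0$. Symmetry of $W$, Jensen's inequality and $\log\cosh u\ge u^2/2-u^4/12$ give
\[
\log F_{h,0}(g)\ge\E_W\log\cosh(ghW)-h^2\ge(g^2-1)h^2-2g^4h^4 .
\]
Summed over the $sn/2$ singleton factors, the right side has mean $-3s$ and variance $O(s)$. The remaining factors have $b=x=0$ and equal one. With probability tending to one, therefore,
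\begin{equation}\label{eq:clower}
Z_1\ge e^{-Cs}\,s!\,\beta^{-s}\,n^{-s/4}.
\end{equation}

We next bound $\Pi(B)$. With $\tau=1/\log p$, we have $\Pi(B)\le e^{2Ms}\,\E_\Pi\prod_{j\le s}e^{-\tau\|H_{j\cdot}\|_2^2}$. Given $(K,L,\theta)$ the rows are independent, so we bound the conditional mean of one factor. Put $\varepsilon=e^{-\tau\sqrt n/8}$.

A spike row has $\|H_{j\cdot}\|_2^2\ge nh^2/8=\sqrt n/8$ unless some entry of $\mu_{j\cdot}$ exceeds $h/2$. That event has probability at most $ne^{-\lambda_0h/2}\le\varepsilon$, so the mean is at most $2\varepsilon$.

For a slab row, suppose first that some cluster of $L$ has more than $3n/4$ members. It contains at least $n/4$ members of each true cluster, so $\|H_{j\cdot}\|_2^2\ge nh^2/8$ and the mean is at most $\varepsilon$. Otherwise, the clusters can be divided into two groups with at least $n/4$ observations each: add clusters to the first group in decreasing order of size until it reaches $n/4$. Since the density of $W$ is at most $1/2$, for all $u>0$ and $w_0\in\R$,
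\[
\E e^{-u(W-w_0)^2}\le I(u):=\int_0^1e^{-uw^2}dw\le(1+cu)^{-1/2}.
\]
Here $c>0$ is absolute, because $\{I(u)^{-2}-1\}/u$ is continuous and positive, with positive limits at $0$ and $\infty$. We also have $\|H_{j\cdot}\|_2^2\ge\sum_kn_k(\mu_{jk}-\bar x_k)^2$, where $\bar x_k$ averages $X^*_{j\cdot}$ over cluster $k$. Applying $\prod(1+u_k)\ge\sum u_k$ within each group bounds the mean by
\[
\prod_k(1+c\tau h^2n_k)^{-1/2}\le q:=\frac{4}{c\tau\sqrt n}.
\]

For large $n$ we have $2\varepsilon\le q/\beta$, so every factor has conditional mean at most $q(\theta+1/\beta)$. Since $\E\theta^s\le s!\beta^{-s}$, it follows that $\Pi(B)\le e^{2Ms}(2q)^ss!\beta^{-s}$. On the event \eqref{eq:clower}, $Z_1/\Pi(B)\ge\{n^{1/4}/(C\log n)\}^s$, which proves \eqref{eq:goal}.
\end{proof}

\end{document}
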